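\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\bM}{\bar{\mathcal M}}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A global hydrodynamic limit from the collision renewal process to fractional Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang recently argued, by a formal Chapman--Enskog expansion in one dimension, that collisions with power-law waiting times of index $0<\beta<1$ lead to fractional Navier--Stokes equations. In this paper we prove a hydrodynamic limit for a collision renewal process with such waiting times. It holds in every dimension $d\ge2$, for all times and for all initial data of finite entropy, and it needs only polynomially many particles. The limit points satisfy a nonlinear compressible system in which a fractional material derivative of the distribution is a local Maxwellian. We obtain this closure, the local mass and momentum laws, and entropy and energy inequalities without any velocity cutoff. Under an arbitrary finite speed limit we also obtain the local energy law and weak--strong uniqueness. Classical solutions of the system without cutoff exist locally for analytic data, and the process with speed limit $V$ reproduces every classical solution up to an error $e^{-cV^2}$. The main tool is a compactness theorem, proved by reversing time and sampling the collisions through the long flights.
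\end{abstract}

\section{Introduction}

The Navier--Stokes (NS) equations describe a gas by a few conserved fields. Hilbert's sixth problem asks how equations of this kind follow from the motion of particles. Deng, Hani and Ma derived the compressible Euler and incompressible NS equations from hard spheres, as long as the fluid solution is smooth \cite{DHM}. Olla, Varadhan and Yau derived smooth Euler flows from Hamiltonian particles with noise and bounded velocities \cite{OVY}. Limits that remain valid after singularities are known for scalar conservation laws \cite{Rez}, for special one-dimensional systems \cite{FT} and for incompressible lattice gases \cite{QY}. For a compressible gas in several dimensions, a basic obstacle is that the hydrodynamic fields may oscillate on small scales.

Power-law waiting times lead to fractional equations. For flights of infinite mean duration the natural operator is the fractional material derivative \cite{SM,FJBE}, which Goychuk used in a linear fractional BGK equation \cite{Goy}. Scaling limits are known for independent walkers \cite{MSSZ,Fac}. For interacting particles there are derivations of a linear time-fractional diffusion equation \cite{CFS}, of scalar space-fractional equations \cite{CG} and of mean-field fractional kinetic equations \cite{KT}. The fractional fluid limits with several conservation laws in \cite{HM,BKM} start from linear kinetic equations and end at linear systems.

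Zhang \cite{Z} proposed to reach nonlinear fractional NS equations from a collision renewal process. Those equations contain the operator $e^{-\alpha t}D_t^{1-\beta}e^{\alpha t}$, with $0<\beta<1$ and $\alpha\ge0$. The derivation is formal. It assumes that the particles stay independent, replaces the collisions by a BGK term, drops the displacement during a flight and truncates a Chapman--Enskog expansion.

Here we prove a limit theorem for the same range of $\alpha$ and $\beta$, with none of these approximations. Every particle carries its own renewal clock; Remark~\ref{rem:model} compares this process with that of \cite{Z}. With $\phi(v)=(1,v,|v|^2/2)$, the limit equations are
\begin{gather}
\partial_t\int\phi f\,dv+\nabla_x\cdot\int v\,\phi f\,dv=0,\label{NS1}\\
e^{-\alpha t}(\partial_t+v\cdot\nabla_x)^{1-\beta}\big(e^{\alpha t}f\big)\ \text{ is a local Maxwellian}.\label{NS2}
\end{gather}
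This is a closed system for the $d+2$ parameters of the Maxwellian. We call it the fractional NS system. It retains viscous stress and heat flux at leading order, and it differs from the formal system of \cite{Z} (Remark~\ref{rem:NS}).

Our main result, Theorem~\ref{thm:main}, gives convergence along subsequences for all times and all data of finite entropy. Theorems~\ref{thm:stab} and \ref{thm:exist} identify the limit in the classical regime. To our knowledge, no global large-data limit from particles to a closed multidimensional compressible system with mass, momentum and energy has appeared before. One restriction should be stressed. We prove the local energy law only when collisions respect a finite speed limit $V$, which may be arbitrarily large. For $V=\infty$ we prove the other equations and an inequality for the total energy.

The proof belongs to the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}. Entropy balances for collision fluxes have been used for Kac's walk \cite{BBO}, and one step of our argument is a form of velocity averaging \cite{GLPS}. The new point is the following. In reversed time, the particles that have just finished a long flight are an unbiased sample of all colliding particles. In forward time they come from far away, so their local averages cannot oscillate. Together these facts give strong compactness.

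\section{The collision renewal process}

Fix $d\ge2$, $0<\beta<1$, $\alpha\ge0$ and $V\in[1,\infty]$. Positions lie in the unit torus $\T^d$ and velocities in $B=\{v\in\R^d:|v|<V\}$. A \emph{Maxwellian} is an integrable function on $B$ of the form $e^{\lambda\cdot\phi(v)}$ with $\lambda\in\R^{d+2}$, or the zero function. Let $M$ be the probability density on $\T^d\times B$ proportional to $e^{-|v|^2/2}$. We write
\[
S_ag(x,v)=g(x-av,v),\qquad D=\partial_t+v\cdot\nabla_x,\qquad H(g|g')=\int\Big(g\log\frac g{g'}-g+g'\Big),
\]
and $\la\mu,F\ra=\int F\,d\mu$. Free transport $S_a$ also acts on measures. The time $T<\infty$ is arbitrary, and the constants $c,C>0$ may depend on it.

\subsection{Distribution of the waiting time}

Let $\tau^0$ be a positive integer random variable with
\[
P(\tau^0=k)\sim\frac{c_0\beta}{\Gamma(1-\beta)}\,k^{-1-\beta},\qquad c_0>0 .
\]
The time step is $\e$, and $t_n=n\e$. The waiting time $\tau$, counted in steps, is defined by
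\[
\Psi_k:=P(\tau>k)=e^{-\alpha t_k}P(\tau^0>k),\qquad \psi_k:=P(\tau=k).
\]
A \emph{clock} rings at step $0$ and then after independent waiting times with this law. Let $r_n$ be the probability that it rings at step $n$. Put $\kappa=c_0\e^\beta$ and
\[
\Psi(t)=\frac{e^{-\alpha t}t^{-\beta}}{\Gamma(1-\beta)},\qquad\psi=-\Psi',\qquad
r(t)=\frac1{\Gamma(\beta)}\Big(e^{-\alpha t}t^{\beta-1}+\alpha\int_0^te^{-\alpha s}s^{\beta-1}ds\Big).
\]
All three functions decrease. The Laplace transforms of $\Psi$ and $r$ are $(p+\alpha)^{\beta-1}$ and $(p+\alpha)^{1-\beta}/p$, so
\begin{equation}\label{sonine}
(r*\Psi)(t)=\int_0^tr(s)\Psi(t-s)\,ds=1 .
\end{equation}

\begin{proposition}\label{prop:clock}
As $\e\to0$, uniformly for $t_k$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{asym}
\Psi_k\sim\kappa\Psi(t_k),\qquad\psi_k\sim\kappa\e\,\psi(t_k),\qquad r_k\sim\frac\e\kappa\,r(t_k).
\end{equation}
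Moreover, for $t\le T$ and $y>0$,
\begin{equation}\label{bounds}
\kappa\sum_{t_n\le t}r_n\le C(t+\e)^\beta,\qquad\E\min(1,y\e\tau)\le C\kappa y^\beta .
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta=e^{-\alpha\e}$, and let the superscript $0$ refer to $\tau^0$. The first two relations follow from $\Psi_k=\zeta^k\Psi^0_k$ and $\psi_k=\zeta^{k-1}(\psi^0_k+(1-\zeta)\Psi^0_k)$.

Doney's strong renewal theorem \cite{Don} (see also \cite[Section 1.4]{CD}) states that $r^0_n\sim\sin(\pi\beta)/(\pi n\Psi_n^0)$ if the law is aperiodic, $\Psi^0_n$ is regularly varying with index $-\beta$, and $n\psi_n^0/\Psi^0_n$ is bounded. Hence $r_n^0\sim n^{\beta-1}/(c_0\Gamma(\beta))$. The identity $\sum r_ny^n=[(1-y)\sum\Psi_ky^k]^{-1}$ gives
\[
r_n=\zeta^nr_n^0+(1-\zeta)\sum_{m<n}\zeta^mr_m^0 .
\]
This proves the third relation. It also gives $r_n\le C(n+1)^{\beta-1}$ for $t_n\le T$, and hence the first bound. The second bound follows by integrating $P(\tau>u)\le Cu^{-\beta}$.
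\end{proof}

\subsection{The renewal steps}

\begin{definition}[The collision renewal process]
Divide $\T^d$ into cubic cells of side $\delta$. The states $z_i=(x_i,v_i)$ of $N$ particles are initially independent with density $f_0$, where $H_0:=H(f_0|M)<\infty$. The particles carry independent clocks, and $A_n$ is the set of particles whose clocks ring at step $n$. Step $n\ge1$ has three substeps.

\emph{Substep one.} All particles move freely from time $t_{n-1}$ to time $t_n$. Their states are then $z_{i,n}^-=(x_i(t_n),v_{i,n}^-)$.

\emph{Substep two.} In each cell, the members of $A_n$ are paired uniformly at random. One is left out if their number is odd.

\emph{Substep three.} Each pair collides elastically:
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Here $\sigma$ is uniform among the unit vectors for which $v',v'_*\in B$. The resulting states are $z_i(t_n)$.
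\end{definition}

For $V=\infty$ this is isotropic scattering. Write $K\Phi(v,v_*)=\E\,\Phi(v',v_*')$. The operator $K$ averages over the level sets of $(v+v_*,|v-v_*|)$ in $B\times B$. It is therefore a projection, symmetric for Lebesgue measure and for $M\otimes M$. The admissible $\sigma$ form an equatorial band whose area is positive and continuous on $B\times B$. So $K\Phi$ is bounded and continuous for $\Phi\in C_c(B\times B)$.

We study $f^N_t=N^{-1}\sum_i\delta_{z_i(t)}$ in the joint limit
\begin{equation}\label{scaling}
N\to\infty,\qquad\e\to0,\qquad\delta/\e^\beta\to0,\qquad N\e\delta^d\to\infty .
\end{equation}
For example, $\delta\asymp\e=N^{-b}$ is allowed for $0<b<1/(d+1)$. A clock rings about $1/\kappa$ times before time $T$.

\begin{remark}\label{rem:model}
In \cite{Z} all clocks are redrawn after every collision, and the fractional equation is obtained for one power-law particle among exponential ones, whose total rate is $\alpha$. If $N$ power-law clocks were redrawn in that way, their minimum would have tail index $N\beta$. We therefore let each clock run until it rings, and we keep $\alpha$ as a tempering rate. Partners are chosen among ringing particles, so that long flights are not interrupted. Time steps and cells are as in direct simulation Monte Carlo \cite{Bird}.
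\end{remark}

\section{Time reversal: microscopic description}

Let $P$ be the law of the process, with expectation $\E$, and let $Q$ be its law when $f_0=M$. The pairings and directions are generated from independent auxiliary variables attached to each step. We have $dP/dQ=\prod_i(f_0/M)(z_i(0))$, so the relative entropy of $P$ with respect to $Q$ is $NH_0$. The entropy inequality, together with $e^{\max W_j}\le\sum e^{W_j}$, gives
\begin{equation}\label{ent}
\E\max_{j\le m}W_j\le NH_0+\log m\qquad\text{if }\E_Qe^{W_j}\le1\text{ for all }j .
\end{equation}
Given all the clocks, each step preserves $M^{\otimes N}$. Hence under $Q$ the configuration at any fixed time, before or after the collisions, has law $M^{\otimes N}$ and is independent of the clocks.

Let $\ell_i(n)$ be the last step $\le n$ at which clock $i$ rings, and put $b_{m,n}=r_m\psi_{n-m}/r_n$.

\begin{theorem}[Reversed flights]\label{thm:rev}
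For bounded functions $\xi_n(m,z)$, $1\le n\le n_1$, set
\[
W[\xi]=\sum_{n=1}^{n_1}\sum_{i\in A_n}\Big\{\xi_n\big(\ell_i(n-1),z_{i,n}^-\big)-\sum_{m<n}b_{m,n}\big(e^{\xi_n(m,z_{i,n}^-)}-1\big)\Big\}.
\]
Then $\E_Q\big[e^{W[\xi]}\,\big|\,(\ell_i(n_1),z_i(t_{n_1}))_{i\le N}\big]\le1$.
\end{theorem}

\begin{proof}
Let $\mathcal B_n$ be generated by $(z^-_{i,n})_{i\le N}$, the auxiliary variables of steps $\ge n$, and the rings of each clock $i$ from $\ell_i(n)$ onwards. These $\sigma$-fields decrease in $n$. Under $Q$ the first two groups of variables are independent of the clocks. By the renewal property, given $\mathcal B_n$ the variables $\ell_i(n-1)$, $i\in A_n$, are therefore independent with law $(b_{m,n})_{m<n}$.

Since $1+y\le e^y$, the exponential of the $n$th term of $W[\xi]$ has conditional mean at most $1$ given $\mathcal B_n$. The later terms and the conditioning variables in the statement are $\mathcal B_n$-measurable. Now integrate out the terms $n=1,\dots,n_1$ in turn.
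\end{proof}

\begin{proposition}[Reversed collisions]\label{prop:coll}
Let $\Phi\in C_c(B\times B)$ be symmetric and let $\Xi=\Phi-K\Phi$. Let $|\varphi_{n,\mathsf c}|\le1$ be constants indexed by steps and cells. Then
\[
\Sigma=\sum_{t_n\le T}\sum_{\mathsf c}\varphi_{n,\mathsf c}\sum_{\text{pairs }\{i,j\}\text{ in }\mathsf c}\Xi(v^-_{i,n},v^-_{j,n})
\quad\text{satisfies}\quad\frac\kappa N\,\E|\Sigma|\le C\kappa^{1/2}.
\]
\end{proposition}

\begin{proof}
Under $Q$, condition on the clocks, the states $z_i(t_n)$, the pairing at step $n$ and the auxiliary variables of later steps. This determines all later terms of $\Sigma$. By the symmetry of $K$, the incoming pairs at step $n$ are conditionally independent, each with law $K(\text{outgoing pair},\cdot)$. As $K\Xi=0$, their contributions are centred. Hoeffding's lemma, applied for $n=1,2,\dots$ in turn, gives
\[
\E_Q\exp\Big(\pm\gamma\Sigma-C\gamma^2\sum_{t_n\le T}|A_n|\Big)\le1 .
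\]
Take $\gamma=\kappa^{1/2}$ and use \eqref{ent} and \eqref{bounds}.
\end{proof}

\section{Collision rates and memory: mesoscopic description}

The outgoing and incoming collision rates are the measures
\[
R_+^N=\frac\kappa N\sum_{n\ge0}\sum_{i\in A_n}\delta_{(t_n,z_i(t_n))},\qquad
R_-^N=\frac\kappa N\sum_{n\ge1}\sum_{i\in A_n}\delta_{(t_n,z^-_{i,n})}
\]
on $[0,\infty)\times\T^d\times\R^d$. We test them against bounded continuous functions with bounded support in time.

A ring of particle $i$ at step $n$ starts a flight of duration $\e\tau_{n,i}$. For a function $F(s,a,z)$ put
\[
J^N(F)=\frac1N\sum_{n\ge0}\sum_{i\in A_n}F(t_n,\e\tau_{n,i},z_i(t_n)),\qquad\tilde F(s,z)=\kappa^{-1}\E F(s,\e\tau,z).
\]
Each $\tau_{n,i}$ is independent of the states up to time $t_n$ and of the waiting times drawn before it. Summing the resulting martingale differences and using Proposition~\ref{prop:clock}, we obtain, for fixed $\eta>0$,
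\begin{align}
\E J^N(F)&=\E\la R_+^N,\tilde F\ra&&\text{if }F\ge0,\label{mean}\\
\E|J^N(F)-\la R_+^N,\tilde F\ra|^2&=O(1/N)&&\text{if }|F|\le C\one_{s\le T,\ a\ge\eta}.\label{var}
\end{align}
Take $F=|v|^2\one_{s\le T<s+a}$ in \eqref{mean}. Energy is conserved, its mean is finite because $H_0<\infty$, and $P(\e\tau>T)\ge c\kappa$. Hence
\begin{equation}\label{energy}
\E\la R^N_+,(1+|v|^2)\one_{s\le T}\ra\le C .
\end{equation}
The laws of $R_+^N$ are therefore tight. We pass to a subsequence. By Skorokhod's theorem and regular conditional laws, we realize the processes on one probability space so that $R^N_+\to R$ almost surely.

Each atom of $R_-^N$ is the end of a flight. For a bounded test function that is Lipschitz in $(t,x)$, the integrals against $R^N_-$ and $R_+^N$ thus differ in $L^1(P)$ by at most $C\,\E\min(1,\e\tau)=O(\kappa)$, by \eqref{energy}. So $R_-^N\to R$ in probability.

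The mass of $R_+^N$ up to time $t$ is an average of $N$ independent variables. Their mean tends to $\int_0^tr$, and their second moment is at most $2(\kappa\sum_{t_n\le t}r_n)^2\le C$. Consequently $R=r(t)\,dt\,\M_t(dz)$, where the $\M_t$ are random probability measures.

\begin{theorem}[Memory formula and entropy inequality]\label{thm:mem}
For each $t>0$, $f_t^N$ converges weakly, in probability, to
\begin{equation}\label{closure}
f_t=\int_0^tr(s)\Psi(t-s)\,S_{t-s}\M_s\,ds .
\end{equation}
Almost surely, $R$ has a density carried by $\{v\in B\}$, and for all $t>0$
\begin{equation}\label{Hthm}
\int_0^tr(s)\Psi(t-s)H(\M_s|M)\,ds+\iint_{0<s<s'<t}r(s)\psi(s'-s)H(S_{s'-s}\M_s|\M_{s'})\,ds\,ds'\le H_0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $s_i(t)$ be the time of the last ring of clock $i$ in $[0,t]$. For bounded continuous $F$ we claim that, in probability,
\begin{equation}\label{ages}
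\frac1N\sum_iF(s_i(t),z_i(t))\to\int_0^tr(s)\Psi(t-s)\la S_{t-s}\M_s,F(s,\cdot)\ra\,ds .
\end{equation}
If $F$ vanishes for $s\ge t-\eta$, apply \eqref{var} to $\one_{s+a>t}F(s,x+(t-s)v,v)$ and use \eqref{asym}. By \eqref{sonine} both sides of \eqref{ages} define probability measures, so the restriction on $F$ can be removed. This proves \eqref{closure}.

Now let $F(s,z)$ and $\xi(s,s',z)$ be continuous, with compact support in $\{0<s<t\}$ and $\{0<s<s'<t\}$ respectively. Put $\xi_n(m,z)=\xi(t_m,t_n,z)$, $n_1=\lfloor t/\e\rfloor$ and
\[
W=W[\xi]+\sum_i\Big\{F(s_i(t),z_i(t))-\E_Q\big[e^{F(s_i(t),z_i(t))}-1\big]\Big\}.
\]
The pairs $(s_i(t),z_i(t))$ are independent under $Q$, so Theorem~\ref{thm:rev} gives $\E_Qe^W\le1$. By Markov's inequality, $P(W>\log\frac{dP}{dQ}+N\gamma)\le e^{-N\gamma}$ for $\gamma>0$. Also $N^{-1}\log\frac{dP}{dQ}\to H_0$ in probability.

We compute the limit of $W/N$ from \eqref{ages}, \eqref{var}, \eqref{asym} and $R^N_-\to R$. Almost surely,
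\begin{multline*}
\int_0^tr(s)\Psi(t-s)\big\{\la S_{t-s}\M_s,F\ra-\la M,e^F-1\ra\big\}ds\\
+\iint r(s)\psi(s'-s)\big\{\la S_{s'-s}\M_s,\xi\ra-\la\M_{s'},e^\xi-1\ra\big\}ds\,ds'\le H_0 .
\end{multline*}
For Radon measures, $\sup_{F\in C_c}\{\la\mu,F\ra-\la\nu,e^F-1\ra\}$ equals $H(\mu|\nu)$ if $\mu\ll\nu$, and is infinite otherwise. Taking suprema over countable dense families proves absolute continuity, and \eqref{Hthm} for rational $t$. Fatou's lemma extends it to all $t$.
\end{proof}

\section{Mesoscopic compactness and local Maxwellians}

It remains to identify $\M_t$. We spread $R^N_-$ uniformly over the space--time cells:
\[
G^N(t,x)=\frac\kappa{N\e\delta^d}\sum_{i\in A_n,\ x_i(t_n)\in\mathsf c}\delta_{v^-_{i,n}}\qquad\text{for }(t,x)\in(t_{n-1},t_n]\times\mathsf c .
\]
This is a measure in $v$, and we write $G^N[g]=\la G^N,g\ra$.

\subsection{Long flights and strong compactness}

\begin{theorem}[Strong compactness]\label{thm:comp}
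For each bounded continuous $g$, the laws of $G^N[g]$ are tight in the norm topology of $L^1((0,T)\times\T^d)$.
\end{theorem}

\begin{proof}
Assume $|g|\le1$ and let $n_1=\lceil T/\e\rceil$. Split the steps $1,\dots,n_1$, and the cells in each coordinate direction, into $L$ consecutive groups of nearly equal size. Let $\Pi_L$ be averaging over the resulting $L^{d+1}$ boxes. For fixed $L$ the $BV$ norm of $\Pi_LG^N[g]$ is bounded in mean, so these functions are tight in $L^1$. It suffices to show that
\begin{equation}\label{goal}
\lim_{L\to\infty}\limsup_{N\to\infty}\E\|G^N[g]-\Pi_LG^N[g]\|_{L^1}=0 .
\end{equation}
Let $\X$ be the set of functions $\chi=\chi'-\Pi_L\chi'$, where $\chi'$ equals $1$ or $-1$ on each space--time cell. Write $\chi_n(x)$ for the value at step $n$, with $\chi_n=0$ for $n>n_1$. Then $|\chi|\le2$ and $\X=-\X$. By \eqref{scaling}, $\log|\X|=o(N)$. The norm in \eqref{goal}, taken up to time $t_{n_1}$, equals
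\[
\max_{\chi\in\X}\ \frac\kappa N\sum_{n\ge1}\sum_{i\in A_n}\chi_n(x_i(t_n))\,g(v^-_{i,n}).
\]
Fix a small $\eta>0$. Let $\Delta=\lceil\eta/\e\rceil$ and $I_j=\{j\Delta+1,\dots,(j+1)\Delta\}$. By \eqref{bounds}, the steps $n\le3\Delta$ contribute at most $C\eta^\beta$ to the expected maximum. Let $X_\chi$ be the rest of the sum, including the factor $\kappa/N$.

\emph{Step 1: replacement by long flights.} Call a ring at step $n\in I_j$, $j\ge3$, \emph{marked} if the previous ring of the same clock lies in $I_{j-2}$. Put $b_n=\sum_{m\in I_{j-2}}b_{m,n}$. Since $r$ and $\psi$ decrease, \eqref{asym} gives $b_n\ge\frac12\kappa\eta\psi(3\eta)\ge c\kappa\eta^{-\beta}$ for large $N$. Define
\[
Y_\chi=\frac1N\sum_{(n,i)\text{ marked}}\frac\kappa{b_n}\,\chi_n(x_i(t_n))\,g(v^-_{i,n}).
\]
In Theorem~\ref{thm:rev} take $\xi_n=0$ for $n\le3\Delta$, and
\[
\xi_n(m,x,v)=\eta^{-\beta/2}\frac\kappa{b_n}\,\chi_n(x)g(v)\one_{I_{j-2}}(m)\qquad(n\in I_j,\ j\ge3).
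\]
Then $|\xi_n|\le C\eta^{\beta/2}\le1$. The inequality $e^y-1\le y+y^2$ for $|y|\le1$ yields
\[
W[\xi]\ge\eta^{-\beta/2}N(Y_\chi-X_\chi)-C\kappa\sum_{n\le n_1}|A_n| .
\]
By \eqref{ent} and \eqref{bounds}, with $C$ independent of $\eta$ and $L$,
\begin{equation}\label{step1}
\limsup_N\E\max_\chi|X_\chi-Y_\chi|\le C\eta^{\beta/2}.
\end{equation}

\emph{Step 2: averaging over the arrival time.} Fix $j$ and let $n_0=j\Delta$. Let $Y_{\chi,j}$ be the part of $Y_\chi$ with $n\in I_j$. Particle $i$ contributes to it only if $m=\ell_i(n_0)\in I_{j-2}$, and then only through its next ring.

Under $P$, given the history up to step $n_0$, the next rings are independent. They occur at step $n$ with probability $\psi_{n-m}/\Psi_{n_0-m}$, and the particle moves freely until then. So $Y_{\chi,j}$ is an average of $N$ bounded, conditionally independent variables with means $F_\chi(\ell_i(n_0),z_i(t_{n_0}))$, where
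\[
F_\chi(m,x,v)=\one_{I_{j-2}}(m)\,g(v)\sum_{n\in I_j}\e\,w_{m,n}\,\chi_n\big(x+(t_n-t_{n_0})v\big),\qquad
w_{m,n}=\frac{\kappa\,\psi_{n-m}}{\e\,b_n\Psi_{n_0-m}} .
\]
By \eqref{asym}, $w_{m,n}=w(t_m,t_n)+o(1)$ uniformly, with $w$ bounded and continuous. Hoeffding's maximal inequality gives
\begin{equation}\label{step2}
\E\max_\chi\Big|Y_{\chi,j}-\frac1N\sum_iF_\chi(\ell_i(n_0),z_i(t_{n_0}))\Big|\le C\Big(\frac{\log(2|\X|)}N\Big)^{1/2}\to0 .
\end{equation}

\emph{Step 3: free flight removes the oscillations.} We claim that
\[
\vartheta_L:=\limsup_N\max_{\chi,m}\int F_\chi(m,\cdot)^2M\,dx\,dv\to0\qquad\text{as }L\to\infty .
\]
Take any sequences $L\to\infty$, $N$, $\chi$ and $m$, with $N$ large given $L$. We may assume $t_m\to s$. The functions $\chi$ are bounded and have mean zero on boxes of vanishing diameter. So $\chi$ and $\chi\otimes\chi$ tend to $0$ weak-$*$ in $L^\infty$.

For $a\ne0$ let $\mu_a$ be the density on $\T^d$ of $av$ when $v$ has law $M$. The map $a\mapsto\mu_a$ is continuous from $\R\setminus\{0\}$ to $L^1$. Bounding $g^2$ by $1$ and expanding the square,
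\[
\int F_\chi^2M\le O(\e)+\sum_{\substack{n,n'\in I_j\\ n\ne n'}}\e^2w_{m,n}w_{m,n'}\iint\chi_n(x)\chi_{n'}(x')\,\mu_{t_{n'}-t_n}(x'-x)\,dx\,dx' .
\]
View the kernel as a step function of $(t,t')$. By dominated convergence it tends in $L^1$ to $w(s,t)w(s,t')\mu_{t'-t}(x'-x)$, restricted to $t,t'\in[j\eta,(j+1)\eta]$. The right side therefore tends to $0$, which proves the claim.

Under $Q$ the pairs $(\ell_i(n_0),z_i(t_{n_0}))$ are independent, and $z_i(t_{n_0})$ has law $M$ independently of $\ell_i(n_0)$. As $F_\chi$ is bounded, $\log\E_Qe^{\gamma|F_\chi|}\le C_\gamma(\E_QF_\chi^2)^{1/2}$ for each $\gamma>0$. Hence \eqref{ent} gives
\[
\limsup_N\E\max_\chi\frac1N\sum_i|F_\chi(\ell_i(n_0),z_i(t_{n_0}))|\le\frac{H_0+C_\gamma\vartheta_L^{1/2}}\gamma .
\]
Let $L\to\infty$ and then $\gamma\to\infty$. For fixed $\eta$ there are boundedly many $j$, so \eqref{step2} gives $\lim_L\limsup_N\E\max_\chi|Y_\chi|=0$. Finally let $\eta\to0$ in \eqref{step1}. This proves \eqref{goal}.
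\end{proof}

\subsection{Collisions and local Maxwellians}

\begin{theorem}[Local equilibrium of the colliding particles]\label{thm:max}
Almost surely, $\M_t(x,\cdot)$ is a Maxwellian for almost every $(t,x)$.
\end{theorem}

\begin{proof}
Let $\Xi$ be as in Proposition~\ref{prop:coll}. Let $\varphi_{n,\mathsf c}$ be the cell averages of a function $\varphi\in C_c((0,T)\times\T^d)$ with $|\varphi|\le1$.

Consider a cell with $m\ge1$ ringing particles, and condition on their velocities. The sum of $\Xi$ over the random pairs has mean $\frac1{2m}\sum_{i,j}\Xi(v_i,v_j)+O(1)$. Its variance is $O(m)$, because the joint law of two different pairs is within $O(1/m)$ of a product law in total variation. By the Cauchy--Schwarz inequality and \eqref{bounds},
\[
\frac\kappa N\sum_{n,\mathsf c}\E\sqrt{m_{n,\mathsf c}}\le C\Big(\frac\kappa{N\e\delta^d}\Big)^{1/2}\to0 .
\]
Proposition~\ref{prop:coll} now shows, with the convention $0/0=0$, that
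\begin{equation}\label{quad}
\iint\varphi\,\frac{\la G^N\otimes G^N,\Xi\ra}{G^N[1]}\,dt\,dx\to0\quad\text{in probability}.
\end{equation}

Let $\{g_k\}$ consist of $1$ and a countable dense subset of $C_c(\R^d)$. By Theorem~\ref{thm:comp} we may include the $G^N[g_k]$ in the Skorokhod representation, so that they converge almost surely in $L^1$ on bounded time intervals. Since $R_-^N\to R$, the limits are $r(t)\int g_k\M_t\,dv$.

Fix a sample point. Along a subsequence, $G^N(t,x)\to r(t)\M_t(x,v)\,dv$ weakly on $B$ for almost every $(t,x)$. The quotient in \eqref{quad} then converges almost everywhere. It is bounded by $\|\Xi\|_\infty G^N[1]$, which converges in $L^1$, so we may pass to the limit in the integral. Using countably many $\varphi$ and $\Phi$, we find that $g=\M_t(x,\cdot)$ satisfies $g\otimes g=K(g\otimes g)$ for almost every $(t,x)$.

We solve this equation by a classical differential argument (compare \cite{Des}). The product $g(v)g(v_*)$ depends only on $v+v_*$ and $|v-v_*|$. Hence for $k\ne l$, in distributions on $B\times B$,
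\begin{equation}\label{rot}
\big[(v-v_*)_k(\partial_{v_l}-\partial_{v_{*l}})-(v-v_*)_l(\partial_{v_k}-\partial_{v_{*k}})\big]g(v)g(v_*)=0 .
\end{equation}
If $g\neq0$, the functions $g,v_kg,v_lg$ are linearly independent. Choose $\omega\in C_c^\infty(B)$ whose integrals against them are $0,0,1$. Testing \eqref{rot} with $\omega(v_*)$ gives $\partial_kg=a_kg$, with $a_k$ affine.

It follows that $g$ is smooth. It is positive by uniqueness for linear differential equations along segments, and $\log g$ is a quadratic polynomial. By \eqref{rot}, every vector is an eigenvector of its Hessian. The Hessian is therefore scalar, and $g$ is a Maxwellian.
\end{proof}

\section{The macroscopic fractional Navier--Stokes equations}

\subsection{Global weak solutions}

Formula \eqref{closure} says that $e^{\alpha t}f$ is the Riemann--Liouville integral of order $1-\beta$ of $e^{\alpha t}r\M$ along free trajectories. With $\M$ a local Maxwellian, this is the precise meaning of \eqref{NS2}. The weak form of \eqref{NS1} for a component $\phi_k$ of $\phi$ is
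\begin{equation}\label{weak}
\la f_0,\Lambda_0\ra+\int_0^\infty\la f_t,D\Lambda_t\ra\,dt=0,\qquad\Lambda_t(x,v)=\varphi(t,x)\phi_k(v),\quad\varphi\in C^1_c([0,\infty)\times\T^d).
\end{equation}

\begin{definition}
A \emph{weak solution} with datum $f_0$ is a measurable family of probability densities $\M_t$, Maxwellian in $v$ for almost every $(t,x)$, such that \eqref{Hthm} holds and the function $f$ in \eqref{closure} satisfies \eqref{weak} for all $d+2$ components.
\end{definition}

\begin{theorem}[Fractional Navier--Stokes equations]\label{thm:main}
Let $d\ge2$, $0<\beta<1$, $\alpha\ge0$, $1\le V\le\infty$ and $H(f_0|M)<\infty$. Assume \eqref{scaling}. Every subsequence has a further subsequence along which $(f^N_t)_{t>0}$ converges in finite-dimensional distributions. The limit $f$ almost surely has the following properties.
\begin{enumerate}
\item[(i)] It has the form \eqref{closure}, where $\M$ is a local Maxwellian that satisfies the entropy inequality \eqref{Hthm}.
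\item[(ii)] It satisfies \eqref{weak} for mass and momentum, and $\la f_t,|v|^2\ra\le\la f_0,|v|^2\ra$ for all $t>0$.
\item[(iii)] If $V<\infty$, it also satisfies \eqref{weak} for the energy. It is then a global weak solution of \eqref{NS1}--\eqref{NS2}.
\end{enumerate}
\end{theorem}

\begin{proof}
The convergence and (i) are Theorems~\ref{thm:mem} and \ref{thm:max}. For rational $t$, the energy inequality follows from conservation of energy, the law of large numbers and lower semicontinuity. Fatou's lemma in \eqref{closure} extends it to all $t$.

Let $\varphi$ vanish for $t\ge T$. With $f^N$ in place of $f$, the left side of \eqref{weak} is minus the sum of the jumps of $\la f^N_t,\Lambda_t\ra$. Partners lie in one cell and conserve the sum of their values of $\phi_k$. So a collision contributes at most $C\delta N^{-1}(1+|v'|^2+|v_*'|^2)$. By \eqref{energy}, the sum is $O(\delta/\kappa)$ in $L^1(P)$, and this tends to $0$.

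Insert in the time integral a continuous cutoff in $v$, with compact support and equal to $1$ for $|v|\le\varrho$, where $\varrho\ge1$. The truncated integral converges by Theorem~\ref{thm:mem} and bounded convergence. If $V<\infty$, take $\varrho=V$. This proves \eqref{weak} for all components.

If $V=\infty$, we estimate the remainder flight by flight. Along a flight of duration $a$, the integral of $D\Lambda$ is
\[
\phi_k(v)\,[\varphi(s+a,x+av)-\varphi(s,x)].
\]
For $|v|>\varrho$ its absolute value is at most $C|\phi_k(v)|\min(1,a|v|)$. By \eqref{mean} and \eqref{bounds}, the remainder is bounded in $L^1(P)$ by
\[
C\,\E\la R_+^N,|\phi_k(v)|\,|v|^\beta\one_{|v|>\varrho,\ s\le T}\ra .
\]
For mass and momentum this is at most $C\varrho^{\beta-1}$, by \eqref{energy}. It tends to $0$ as $\varrho\to\infty$ because $\beta<1$. The limit $f$ has bounded energy, so the cutoff can be removed there too.
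\end{proof}

\subsection{Classical solutions and removal of the speed limit}

A \emph{classical solution} on $[0,T]$ is a family of probability densities $\bM_t=e^{\bar\lambda(t,x)\cdot\phi(v)}$, with $\bar\lambda\in C^1([0,T]\times\T^d)$, whose associated function $\bar f$ in \eqref{closure} satisfies \eqref{NS1} with datum $\bM_0$. For $V=\infty$ the last component of $\bar\lambda$ is negative, so $\bM$ is an ordinary Gaussian Maxwellian.

We need two other forms of the conservation laws. For a $C^1$ function $l$, integration by parts gives
\[
\Psi(b)l(b)-\int_0^b\Psi(a)l'(a)\,da=\Psi(b)l(0)-\int_0^b\psi(a)(l(a)-l(0))\,da .
\]
Take $b=t-s$ and $l(a)=\Lambda_{s+a}(x+av,v)$, and integrate against $r(s)\M_s$. If $V<\infty$ or $\M$ has Gaussian decay, this shows that \eqref{NS1} with datum $f_0$ is equivalent to
\begin{multline}\label{dual}
\int_0^tr(s)\Psi(t-s)\la\M_s,\Lambda_s\ra\,ds=\la f_0,\Lambda_0\ra\\
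+\iint_{0<s<s'<t}r(s)\psi(s'-s)\la S_{s'-s}\M_s,\Lambda_{s'}-S_{s'-s}\Lambda_s\ra\,ds\,ds'
\end{multline}
for all $t$ and all $\Lambda=\varphi(t,x)\cdot\phi(v)$ with $\varphi\in C^1$.

For a classical solution, use \eqref{sonine} to write $\bar f_t=\bM_t+\int_0^tr(s)\Psi(t-s)(S_{t-s}\bM_s-\bM_t)\,ds$. Differentiation along free trajectories gives $D\bar f=-Z$, and hence
\begin{equation}\label{Z}
\int\phi Z_t\,dv=0,\qquad\text{where }Z_t=\int_0^tr(s)\psi(t-s)(S_{t-s}\bM_s-\bM_t)\,ds .
\end{equation}
Since $\int_0^tr(s)\psi(t-s)(t-s)\,ds\le C$, we have $|Z_t|\le Ce^{-c|v|^2}$.

\begin{theorem}[Uniqueness and stability]\label{thm:stab}
Assume \eqref{scaling}, and let $\bM$ be a classical solution on $[0,T]$.
\begin{enumerate}
\item[(a)] Suppose that its speed limit $V$ is finite. Every weak solution with datum $f_0=\bM_0$ coincides with it on $[0,T]$. Hence $f_t^N\to\bar f_t$ in probability for $t\le T$, along the whole sequence.
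\item[(b)] Suppose that it has no speed limit. For $V<\infty$, let $f_0$ be the normalized restriction of $\bM_0$ to $|v|<V$. Every weak solution with speed limit $V$ and datum $f_0$ satisfies
\[
\sup_{0<t\le T}\|f_t-\bar f_t\|_{L^1}\le Ce^{-cV^2},
\]
with $c$ and $C$ independent of $V$. Hence there are speed limits $V_N\to\infty$ for which $\E\int_0^Td_{BL}(f_t^N,\bar f_t)\,dt\to0$, where $d_{BL}$ is the bounded Lipschitz distance.
\end{enumerate}
\end{theorem}

\begin{proof}
We adapt the relative entropy method \cite{Daf}. Velocity integrals are taken over $|v|<V$. Let $e_V=0$ in case (a), and $e_V=e^{-cV^2}$ with a small $c$ in case (b). Put $h(t)=H(\M_t|\bM_t)=\int h(t,x)\,dx$ and $\xi=\log(S_{s'-s}\bM_s/\bM_{s'})$. Subtracting \eqref{dual} with $\Lambda=\log(\bM/M)$ from \eqref{Hthm} gives
\begin{equation}\label{rel}
\Psi*(rh)(t)\le Ce_V+\iint_{s<s'<t}r(s)\psi(s'-s)\big\{\la S_{s'-s}\M_s,\xi\ra-H(S_{s'-s}\M_s|\M_{s'})\big\}ds\,ds' .
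\end{equation}

Write $\M=e^{\lambda\cdot\phi}$ away from vacuum. Then
\[
h(t,x)\ge\int_{|v|<1}\big(\M^{1/2}-\bM^{1/2}\big)^2dv\ge c\int_{|v|<1}\min\big(1,|(\lambda-\bar\lambda)\cdot\phi|^2\big)dv\ge c\min(1,|\lambda-\bar\lambda|^2).
\]
At vacuum, $h(t,x)\ge c$. Call $(t,x)$ \emph{good} if $\M\neq0$ there and $|\lambda-\bar\lambda|\le c_1$, where $c_1$ is small compared with the Gaussian decay rate of $Z$. Call it \emph{bad} otherwise. The bad set at time $t$ has measure at most $Ch(t)$. We split the right side of \eqref{rel} according to the arrival point $(s',x)$, and use Young's inequality
\begin{equation}\label{young}
gy\le\Big(g\log\frac g{g'}-g+g'\Big)+g'(e^y-1).
\end{equation}

At a good point, take $g=S_{s'-s}\M_s$, $g'=\M_{s'}$ and $y=\xi$. After integration in $s$ and $v$, the contribution is at most
\[
\int e^{(\lambda-\bar\lambda)\cdot\phi}Z_{s'}\,dv\le C|\lambda-\bar\lambda|^2+Ce_V\le Ch(s',x)+Ce_V .
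\]
Here the constant and linear terms of the exponential contribute only $O(e_V)$, by \eqref{Z}.

At bad points, drop the nonnegative entropy integrand and use
\[
|\xi|\le C(1+|v|^2)\min(1,(s'-s)V).
\]
Apply \eqref{young} with $g=S_{s'-s}\M_s$, $g'=S_{s'-s}\bM_s$ and $y=c(1+|v|^2)\one_{\rm bad}(s',x)$, where $c$ is small. This gives
\[
\la S_{s'-s}\M_s,(1+|v|^2)\one_{\rm bad}(s',\cdot)\ra\le C(h(s)+h(s')).
\]
The kernel $k(a)=\psi(a)\min(1,aV)$ satisfies $\int k\le CV^\beta$ and $k(a)\le CV^\beta/a$. Since $r(t)\asymp t^{\beta-1}$ on $(0,T]$, splitting at $a=t/2$ gives $r*k\le CV^\beta r$.

Put $Y(t)=\int_0^trh$, which is finite by \eqref{Hthm}. We have shown that
\[
\Psi*(rh)\le Ce_V+CV^\beta Y .
\]
Convolution with $r$ and \eqref{sonine} give $Y\le Ce_V+CV^\beta\,r*Y$. By iteration,
\[
Y(t)\le Ce_V\sum_{n\ge0}\frac{(CV^\beta t^\beta)^n}{\Gamma(1+n\beta)}\le Ce_Ve^{CV}.
\]
Hence also $\Psi*(rh)\le Ce_Ve^{CV}$. By \eqref{closure}, \eqref{sonine} and Pinsker's inequality,
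\[
\|f_t-\bar f_t\|_{L^1}\le C\big(\Psi*(rh)(t)\big)^{1/2}+Ce_V .
\]
This proves the statements on weak solutions. The statements on particles follow from Theorem~\ref{thm:main}, with a diagonal choice of integers $V_N$ in case (b).
\end{proof}

\begin{theorem}[Existence of classical solutions]\label{thm:exist}
Let $1\le V\le\infty$, and let $\bM_0=e^{\lambda_0(x)\cdot\phi(v)}$ be a probability density that is Maxwellian at every $x$, with $\lambda_0$ real analytic. Then there is a classical solution with this datum on some interval $[0,T]$.
\end{theorem}

\begin{proof}
We use a shrinking radius of analyticity, as in the abstract Cauchy--Kovalevskaya theorem \cite{Nis}. The map $\lambda\mapsto U=\int\phi e^{\lambda\cdot\phi}dv$ is the gradient of a convex function with positive definite Hessian. So it is an analytic diffeomorphism onto its image. Write $\M[U]$ for the Maxwellian with moments $U$, and let $U_0$ be the moments of $\bM_0$. By \eqref{dual} with test functions independent of time, the equations read
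\[
\Psi*(rU)=U_0-1*E,\qquad E(t)=\int_0^tr(s)\psi(t-s)\int\phi\,(1-S_{t-s})\M[U(s)]\,dv\,ds .
\]
By \eqref{sonine} it suffices to solve $rU=rU_0-r*E$. For $Y=U-U_0$ this becomes
\begin{equation}\label{fix}
Y=\int\phi(v)\,\mathcal K_v\big(\M[U_0+Y](v)\big)\,dv .
\end{equation}
After rescaling the time variables by $t$, the operator $\mathcal K_v$ acts on Fourier coefficients in $x$ by $(\mathcal K_vg)_k(t)=\int_0^1m_k(t,y)g_k(ty)\,dy$, where
\[
m_k(t,y)=-y^{\beta-1}\int_0^{1-y}(1-y-a)^{\beta-1}a^{-1-\beta}\,w(t,y,a)\,\big(1-e^{-2\pi i\,ta\,k\cdot v}\big)\,da .
\]
Here $w$ and $\partial_tw$ are bounded for $t\le1$, because $t^{1-\beta}r(t)$ and $t^{1+\beta}\psi(t)$ are smooth and positive on $[0,1]$. The integral $\int_0^{1-y}(1-y-a)^{\beta-1}a^{-\beta}da$ is independent of $y$. Therefore
\[
|m_k|\le Cy^{\beta-1}t|k||v|,\qquad|\partial_tm_k|\le Cy^{\beta-1}|k||v| .
\]
For $0<\varrho\le1\le L$ and $T=\varrho/L$, the norm
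\[
\|g\|=\sum_{k\in\mathbb Z^d}\sup_{t\le T}e^{(\varrho-Lt)|k|}\Big((1+|k|)|g_k(t)|+L^{-1}|g_k'(t)|\Big)
\]
defines a Banach algebra of $C^1$ functions. Since $\sup_{u>0}u\int_0^1y^{\beta-1}e^{-u(1-y)}dy<\infty$, the bounds on $m_k$ give $\|\mathcal K_vg\|\le C|v|L^{-1}\|g\|$.

Expand $\M[U_0(x)+Y](v)=\sum_\nu c_\nu(x,v)Y^\nu$ over multi-indices $\nu$. For small $\varrho$ and $b$, Cauchy's estimates in $x$ and $Y$ give $\|c_\nu(\cdot,v)\|\le Cb^{-|\nu|}e^{-c|v|^2}$, uniformly in $L$. On the ball $\max_j\|Y_j\|\le b/2$ of real functions, the right side of \eqref{fix} thus has norm and Lipschitz constant $O(1/L)$. It is a contraction for large $L$. The fixed point has $Y(0)=0$ and zero mean in $x$, so $\M[U_0+Y]$ is the required classical solution.
\end{proof}

\begin{remark}\label{rem:NS}
Take a classical solution with $V=\infty$. As $t\to0$, \eqref{closure} and \eqref{Z} give, in all velocity moments,
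\[
\bar f_t=\bM_t-(1-\beta)t\,(D\bM)_0+o(t),\qquad Z_t\to-\beta(D\bM)_0 .
\]
So $\int\phi\,(D\bM)_0\,dv=0$, and the correction to $\bM_t$ is the first Chapman--Enskog term of the BGK model with relaxation time $(1-\beta)t$. To this order, the laws of Newton and Fourier hold with viscosity $(1-\beta)tp$ and conductivity $\frac{d+2}2(1-\beta)tp$, where $p$ is the pressure. In particular, $f$ is in general not a local Maxwellian; only the colliding particles are in equilibrium. In \cite{Z} the displacement $S_{t-s}$ is dropped and $f$ itself is expanded about a Maxwellian. The dissipative terms found there carry the factor $\tau_0^\beta$, where $\tau_0$ is the microscopic time, and formally vanish as $\tau_0\to0$.
\end{remark}

\section{Conclusion}

We have passed directly from a collision renewal process with power-law waiting times to the fractional NS system \eqref{NS1}--\eqref{NS2}. Time reversal gives the entropy inequality \eqref{Hthm}, and the long flights give the strong compactness that closes the equations. Under any finite speed limit, the limit points are global weak solutions for all data of finite entropy. The process converges to a classical solution whenever one exists, and a slowly growing speed limit recovers the classical solutions of the system without cutoff. In this sense the trajectories of the process solve the fractional equations, as envisaged in \cite{Z}.

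We have not proved the local energy law for the process with $V=\infty$, nor uniqueness or regularity of general weak solutions. Exponential waiting times produce no long flights, and our compactness argument does not apply to them.

\section*{Abbreviations}
NS: Navier--Stokes; BGK: Bhatnagar--Gross--Krook.

\section*{Data availability}
This work is theoretical and involves no data or simulations.

\end{document}
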